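\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{{\cal E}}
\newcommand{\J}{{\cal J}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\fl}{{\rm flat}}

\begin{document}

\begin{center}
{\Large\bf Vertex operators of ghost number three\\[4pt]
in curved Type IIB backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the local cohomology of the massless pure spinor BRST complex on an
arbitrary solution of Type IIB supergravity. We construct a covariant differential
operator $b$ which anticommutes with the BRST operator and plays the role of
$b_0-\overline b_0$. The sequence $H^3\to H^2\to H^1$ defined by $b$ is exact, and
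the kernel on the left and the cokernel on the right have total dimension two.
The flat space relation between ghost numbers three and two therefore holds on
every background. We also prove that every physical flat space vertex extends to
every background. In $AdS_5\times S^5$ we find that the radius modulus has a
partner at ghost number three.
\end{abstract}

\tableofcontents

\section{Introduction}
A Type IIB background defines a pure spinor BRST operator $Q$ \cite{BH}. Its
cohomology $H^n$ describes symmetries for $n=1$ and infinitesimal deformations
for $n=2$. Obstructions to deformations lie in $H^3$.

Mikhailov \cite{M} computed this cohomology in flat space. He found that $H^3$
agrees with $H^2$ up to finite-dimensional spaces, and that the higher cohomology
vanishes. His analysis leaves three questions.
\begin{enumerate}
\item The agreement is attributed to a map $b_0-\overline b_0:H^3\to H^2$. Does
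such an operator exist on the complex?
\item Does the agreement persist in curved space? The vanishing of $H^4$ shows
that ghost number three vertices remain closed after suitable corrections. It
does not prevent them from becoming exact.
\item Can one prove by cohomological methods that a physical vertex survives a
deformation of the background, although $H^3\neq0$?
\end{enumerate}
We answer all three affirmatively, for every Type IIB supergravity background.

\subsection{Earlier work}
In flat space, Cederwall \cite{Ced} gave a solution of $\{Q,b\}=\Box$ for the
super-Yang--Mills complex using only minimal variables. Borsten et al.\ \cite{DC}
combined two copies of the component complex into a ``derived double copy''. It
imposes the semi-relative condition \cite{Nel} up to homotopy, by a device from
\cite{CL}. They found linearized Type IIB supergravity together with a tower of
Ramond-Ramond zero modes. We use the same device. The flat space computation in
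Section \ref{sec:flat} recovers their tower and is preparatory.

Worldsheet $b$-ghosts were constructed in flat space in \cite{Bnm}, and in
Ramond-Ramond backgrounds in \cite{BM,Cha}. They involve non-minimal variables or
poles in the pure spinors, so they do not act directly on the complex studied here.

For $AdS_5\times S^5$, Ferreira and Mikhailov \cite{FM} described $H^3$ using
products of vertices of ghost numbers one and two. Our result confirms the
dimension of their kernel but differs from their description by one state; see
Section \ref{sec:ads}. We do not know of an earlier computation for a general
background.

\subsection{The $b$-ghost exists on every background}
Let $u$ be an even formal variable of ghost number two.

\begin{theorem}\label{thm:b}
There are differential operators $b=b_1,b_2,b_3,\ldots$ of ghost numbers
$-1,-3,-5,\ldots$ such that, on every Type IIB background,
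\begin{equation}
\QQ=Q+ub_1+u^2b_2+\ldots\qquad\mbox{satisfies}\qquad \QQ^2=0 .
\end{equation}
They are universal Lorentz-covariant expressions in the covariant derivatives,
torsion and curvature, and therefore commute with all symmetries of the
background. In flat space $b=b_L-b_R$, where $\{Q_L,b_L\}=\{Q_R,b_R\}=\Box$.
\end{theorem}

In particular $\{Q,b\}=0$ and $b^2=-\{Q,b_2\}$. The action of $b$ on cohomology
does not depend on the choices made in the construction. We call the cohomology
$\HH^n$ of $\QQ$ {\em semi-relative}. We call a class in $H^2$ {\em physical} if
$b$ annihilates it.

\subsection{Ghost number three cohomology in curved space}
As in \cite{FM}, we compute cohomology on formal Taylor series at a point. In the
next two theorems the fermionic component fields of the background are zero. No
symmetry is assumed.

\begin{theorem}\label{thm:H}
On every Type IIB background, $H^0=\C$, $\dim H^1\leq87$, and $H^n=0$ for
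$n\geq4$. There is an exact sequence
\begin{equation}\label{main}
0\to\C^{2-r}\to H^3\xrightarrow{\;b\;}H^2\xrightarrow{\;b\;}H^1\to\C^{r}\to0
\end{equation}
with $r\in\{0,1,2\}$. We have $r=0$ in flat space, in $AdS_5\times S^5$, and
whenever $H^1=0$.
\end{theorem}

The flat case makes the result of \cite{M} exact. It also proves that there are
precisely two discrete states at ghost number three; for one of them, \cite{FM}
notes that a rigorous proof of nontriviality was missing.

\subsection{Physical vertices are not obstructed}
Give degree $1$ to $x$, degree $\frac12$ to $\theta$ and $\lambda$, and degree $2$
to $u$. The subscript ``flat'' denotes polynomial cohomology in flat space, and a
hat denotes its completion with respect to the degree.

\begin{theorem}\label{thm:T}
On every Type IIB background, $\HH^n=\C$ for odd $n\geq3$ and $\HH^n=0$ for even
$n\geq4$. There is an exact sequence
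\begin{equation}\label{size}
0\to\HH^1\to\HH^1_{\fl}\to\widehat{\HH}^2_{\fl}\to\HH^2\to0,
\qquad \dim\HH^1_{\fl}=87 .
\end{equation}
Every homogeneous physical flat space vertex is the leading term of a $Q$-closed
vertex on the given background.
\end{theorem}

The interpretation of physical classes as deformations of a curved background is
the usual one \cite{BH,M}. We neither reprove it nor use it.

\subsection{Plan of the paper}
In Section \ref{sec:setup} we introduce symbols, which reduce the construction of
$\QQ$ to a problem in flat space. Sections \ref{sec:max} and \ref{sec:flat} treat
the super-Maxwell complex and the product of two copies of it. In Section
\ref{sec:symb} we compute the possible obstructions, and in Section
\ref{sec:constr} we show that they vanish. Theorems \ref{thm:H} and \ref{thm:T}
are proved in Section \ref{sec:BRST}. Section \ref{sec:ads} deals with
$AdS_5\times S^5$. A reader willing to accept Lemmas \ref{lem:L}--\ref{lem:E} can
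go from Section \ref{sec:setup} directly to Section \ref{sec:constr}.

\section{Curved BRST complex vs flat BRST complex}\label{sec:setup}
\subsection{Backgrounds}
We work over $\C$. Superspace carries a frame $(E^a,E^\alpha_L,E^\alpha_R)$ and a
Lorentz connection. The covariant derivatives are $\nabla_a$ and
$\nabla_{\alpha i}$, where $i=L,R$ is never summed implicitly. A {\em background}
is a supergeometry with the following properties.
\begin{enumerate}
\item[(B1)] $T_{\alpha i,b}{}^c=T_{ab}{}^c=0$, and up to the curvature term
\[
\{\nabla_{\alpha i},\nabla_{\beta j}\}=\delta_{ij}\left(
2\Gamma^a_{\alpha\beta}\nabla_a+\chi_{\alpha i}\nabla_{\beta i}
+\chi_{\beta i}\nabla_{\alpha i}
-\Gamma^a_{\alpha\beta}\Gamma_a^{\gamma\delta}\chi_{\gamma i}\nabla_{\delta i}\right).
\]
\item[(B2)] The components $T_{a,\beta i}{}^{\gamma i}$ and
$R_{\alpha i,\beta i}{}^{ab}$ are Lorentz-covariant linear functions of a three-form.
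\item[(B3)] $\chi_{\alpha i}=\nabla_{\alpha i}\Phi$ for a scalar superfield $\Phi$.
\end{enumerate}
Every solution of Type IIB supergravity has this form in the string frame, after
constant rescalings of the odd frame and of $\Phi$. See \cite{W} and Eqs.~(3.9),
(3.14), (3.15), (3.20), (3.21) of \cite{TW}.

Let $\cP^n$ be the space of polynomials of degree $n$ in two pure spinors
$\lambda_L,\lambda_R$. Let $C^n$ be the space of superfields with values in
$\cP^n$. The BRST operator is
\begin{equation}\label{Q}
Q=\sum_{i=L,R}\left(\lambda_i^\alpha\nabla_{\alpha i}-(\lambda_i\chi_i)N_i\right),
\end{equation}
where $N_i$ counts the degree in $\lambda_i$. To see that $Q^2=0$, note that by
(B1) the forms $E^a$, $E_L\Gamma^aE_L$ and $E_R\Gamma^aE_R$ generate a
differential ideal in the de Rham complex. The quotient is $(C,Q)$, with
$\lambda_i$ the image of $E_i$.

\subsection{Symbols}
Let $U$ be the algebra of flat covariant derivatives. It is generated by odd
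$D_{\alpha i}$ of degree $\frac12$ and central $k_m$ of degree $1$, with
$\{D_{\alpha i},D_{\beta j}\}=2\delta_{ij}\Gamma^m_{\alpha\beta}k_m$. Write $U_s$
for its part of degree $s$. The space of {\em symbols} of ghost number $g$ and
{\em order} $w$ is
\begin{equation}
\E^g_w=U_{w+g/2}\otimes\prod_n{\rm Hom}(\cP^n,\cP^{n+g}).
\end{equation}
These are the supersymmetric operators in flat space which lower the degree of a
vertex by $w$. They form a complex with differential $[Q_0,\cdot\,]$, where
$Q_0=\sum_i\lambda_iD_i$ has order zero. All commutators are graded. The variable
$u$ has order $-2$. We define $U_L$ and $\E_L\subset\E$ in the same way, using
only $k$, $D_L$ and $\lambda_L$.

Let $A$ be a superfield with values in $\E$. Write it in terms of
graded-symmetrized monomials in $D$ and $k$, with coefficients on the left, and
replace these monomials by symmetrized covariant derivatives. The result is a
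differential operator $\Op(A)$, which determines $A$ uniquely. The Leibniz rule
and the Ricci identity give
\begin{equation}\label{comp}
\Op(A)\,\Op(B)=\Op(AB+\mbox{terms of lower order}).
\end{equation}
A term whose order has dropped by $\delta$ contains torsions, curvatures and
derivatives of coefficients of total mass dimension $\delta$. It is given by a
universal covariant formula. In this notation $Q=\Op(Q_0+q_L+q_R)$, where
$q_i=-(\lambda_i\chi_i)N_i$ has order $-\frac12$.

\subsection{Cohomology of symbols}
Consider the free $U$-modules $\J_n=U\otimes(\cP^n)^*$, with $(\cP^n)^*$ placed in
degree $n/2$. Their elements are operators $C^n\to C^0$ in flat space, and
composition with $Q_0$ makes $\J$ a chain complex. Evaluation at the origin
identifies $\J$ with the graded dual of the flat polynomial BRST complex. Its
homology $H_q$ is thus dual to $H^q_{\fl}$, and is a $U$-module. Homology with a
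lower index will always refer to flat space.

\begin{lemma}\label{lem:ss}
Suppose that only finitely many $H_q$ are nonzero. Let $E^{p,q}_w$ be the
cohomology of the complex $(\cP\otimes H_q,\;\sum_i\lambda_iD_i)$ at the term
\begin{equation}
\cP^p\otimes(H_q)_{w+p/2}.
\end{equation}
Then $H^g(\E)_w$ has a finite Lorentz-invariant filtration whose quotients are
subquotients of the $E^{p,q}_w$ with $p-q=g$. The same holds for $\E_L$ and
$\J_L=U_L\otimes\cP_L^*$.
\end{lemma}

\paragraph{Proof.}
Composition identifies $\E$ with ${\rm Hom}_U(\J,\J)$. Since $\J$ consists of free
modules in degrees $n\geq0$, the functor ${\rm Hom}_U(\J,\cdot\,)$ preserves
quasi-isomorphisms. Filter the second argument by its canonical truncations. The
graded pieces are quasi-isomorphic to the $H_q$, and
${\rm Hom}_U(\J_p,H_q)=\cP^p\otimes H_q$. \hfill$\Box$

\paragraph{Comment.}
Pure spinor cohomology with coefficients in such modules was used for
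super-Yang--Mills theory in \cite{MS}. All our complexes are products of
finite-dimensional Lorentz modules. Averaging over the compact real form shows
that taking invariants commutes with taking cohomology.

\section{The $b$-ghost of classical electrodynamics}\label{sec:max}
\subsection{Component complex}
Put $S=\C[k_m]$ and $\overline S=S/(k^2)$. Let $\cA=S\oplus S\beta$ be the
differential algebra with $\beta^2=0$ and $\partial\beta=k^2$, where $\beta$ has
ghost number $1$ and degree $2$. It is quasi-isomorphic to $\overline S$. We define
a differential $\cA$-module $M=M_B\oplus M_F$.

The module $M_B$ is free over $\cA$ on generators $e$, $e_m$, $\bar e$. Their ghost
numbers and degrees are both $0$, $1$, $2$ respectively, and
\begin{equation}
\partial e_m=k_me,\qquad\partial\bar e=k^me_m-\beta e .
\end{equation}
The module $M_F$ is $S\otimes\Delta^-\xrightarrow{\hat k}S\otimes\Delta^+$, where
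$\Delta^\pm$ are the chiral spinor representations and $\hat k=k_m\Gamma^m$. Its
generators have ghost numbers $2$, $1$ and degrees $\frac52$, $\frac32$. Here
$\beta$ acts as $\hat k$ in the opposite direction.

After cancelling $\bar e$ against $\beta e$, the complex $M$ is the dual of the
Batalin--Vilkovisky complex of the free Maxwell and Dirac fields. It is known
\cite{Bsp,EHSW} that the pure spinor complex is homotopy equivalent to the latter,
by Lorentz-covariant homogeneous operators with constant coefficients. Hence
$\J_L$ and $M$ become isomorphic after adding contractible complexes of free
$S$-modules.

The homology of $\J_L$ is $\C$ at ghost number zero and $N=N_B\oplus\Sigma$ at
ghost number one. Here $N_B$ is generated by the field strength $F_{mn}$, and
$\Sigma={\rm coker}\,\hat k$ is generated by the gaugino $W^\alpha$. The lowest
components are
\begin{equation}
N_{3/2}={\bf 16},\qquad N_2={\bf 45},\qquad N_{5/2}={\bf 144},
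\end{equation}
and $D_\alpha W^\beta$ is a nonzero multiple of $(\Gamma^{mn})_\alpha{}^\beta F_{mn}$.

\subsection{The operator $\QQ_L$}
\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(a)] $H^g(\E_L)=0$ for $g\leq-2$.
\item[(b)] $H^{-1}(\E_L)_2$ and $H^0(\E_L)_2$ contain no Lorentz singlets.
\item[(c)] No nonzero Lorentz-invariant element of $H^0(\E_L)_{3/2}$ can be formed
linearly from a spinor $\chi_\alpha$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
Apply Lemma \ref{lem:ss}. Only $q=0,1$ occur, which gives (a). In (b) the relevant
spaces are $N_2={\bf 45}$ and $\cP_L^1\otimes N_{5/2}$, and neither has a singlet.
In (c) the only invariant is $(\chi\Gamma^{mn}\lambda)F_{mn}$. It is a multiple of
the coboundary of $\chi_\alpha W^\alpha$. \hfill$\Box$

\medskip
By (b) there is an invariant $b_L$, unique up to an exact symbol, with
$\{\lambda_LD_L,b_L\}=k^2$. It extends to an invariant series in $\E_L[[u]]$ of
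ghost number one and order zero:
\begin{equation}\label{QL}
\QQ_L=\lambda_LD_L+ub_L+u^2b_{L,2}+\ldots,\qquad\QQ_L^2=uk^2 .
\end{equation}
Indeed, the error at $u^n$ with $n\geq2$ is closed and has ghost number $2-2n$, so
it is exact by (a). This is a system of higher homotopies in the sense of
\cite{Eis}. Define $\QQ_R$ by exchanging $L\leftrightarrow R$ and replacing $u$ by
$-u$. Then
\begin{equation}
\QQ_0=\QQ_L+\QQ_R,\qquad\QQ_0^2=uk^2-uk^2=0 .
\end{equation}

\begin{lemma}\label{lem:cmp}
The flat cohomology of $Q_0$ and of $\QQ_0$, with its $S$-module structure, can be
computed by replacing each of $\J_L,\J_R$ by $M$, and $\QQ_L,\QQ_R$ by
$\partial\pm u\beta$.
\end{lemma}

\paragraph{Proof.}
On a contractible summand choose a contraction $h$ with $h^2=0$ and use the series
$\partial+uk^2h$. Such a summand contributes no cohomology to the tensor product,
as one sees by filtering by powers of $u$. We may therefore regard $\QQ_L$ and
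$\partial+u\beta$ as two series on one complex, both squaring to $uk^2$.

Suppose that they agree below $u^n$. Their difference at $u^n$ is an invariant
$S$-linear chain map raising the ghost number by $2n-1$. The homology is
concentrated at ghost numbers $0$ and $1$. For $n\geq2$ this map is therefore
null-homotopic. For $n=1$ its homotopy class is given by a singlet in $N_2$, and
there is none. If $\gamma$ is a homotopy, conjugation by $1\pm u^n\gamma$ removes
the difference. The successive conjugations converge as power series in $u$.
\hfill$\Box$

\section{Tensor product of two classical electrodynamics}\label{sec:flat}
Let $\HH_n$ be the graded dual of $\HH^n_{\fl}$. The exact sequence of complexes
$0\to uC[u]\to C[u]\to C\to0$ gives, after dualizing,
\begin{equation}\label{gysdual}
\ldots\to\HH_{n+1}\xrightarrow{u}\HH_{n-1}\to H_n\to\HH_n
\xrightarrow{u}\HH_{n-2}\to\ldots
\end{equation}
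The map $u$ lowers the degree by two, and $\HH_{n-1}\to H_n$ raises it by two.
The sequence is $S$-linear and splits into the four sectors of $M\otimes_SM$.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] $H_n=0$ for $n\geq4$. For $n\geq3$, $\HH_n$ is zero if $n$ is even and
one-dimensional if $n$ is odd.
\item[(b)] $H_0=\HH_0=\C$. The space $H_1=\HH_1$ is spanned by a vector $\xi_m$ of
degree $1$, spinors $\epsilon_L^\alpha,\epsilon_R^\alpha$ of degree $\frac32$, and
a two-form $\ell_{mn}$ of degree $2$. Moreover $k_{[m}\xi_{n]}=-2\ell_{mn}$.
\item[(c)] $H_2$ vanishes below degree $\frac52$, and $H_3$ vanishes below degree $4$.
\item[(d)] No nonzero element of $H_2$ of degree at most $3$ is annihilated by all
the $k_m$.
\end{enumerate}
\end{lemma}

We prove this in the rest of the section.

\subsection{Reduction to the light cone}
By Lemma \ref{lem:cmp}, $\HH_n$ is the homology of
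\begin{equation}
(M\otimes_SM)[u^{-1}],\qquad\partial+u(\beta\otimes1-1\otimes\beta),
\end{equation}
where $u$ annihilates the terms without $u^{-1}$. If $M$ is replaced by $\cA$, this
is Tate's resolution \cite{Tate} of $\cA$ as a bimodule. Since $M$ is free over
$S$, our complex computes the derived tensor product $M\otimes^{\bf L}_{\cA}M$. We
may now pass from $\cA$ to $\overline S$. This replaces $M_F$ by $\Sigma$ at ghost
number one, and $M_B$ by
\begin{equation}
\cF=\Big[\;\overline S\,\bar e\to\bigoplus_m\overline S\,e_m\to\overline S\,e\;\Big].
\end{equation}

\subsection{Maxwell-Maxwell and Maxwell-Dirac sectors}
Let $X$ be $\cF\otimes\cF$, $\cF\otimes\Sigma$ or $\Sigma\otimes\cF$, with tensor
products over $\overline S$. The terms of $X$ have ghost number at most four. They
have depth $9$, because $\overline S$ and $\Sigma$ have projective dimension one
over $S$. Away from $k=0$, the complex $\cF$ is locally homotopy equivalent to a
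free module at ghost number one. Hence the homology of $X$ at ghost numbers other
than two is finite-dimensional.

The acyclicity lemma \cite{PS} says that a complex $0\to L_s\to\ldots\to L_0$ with
${\rm depth}\,L_j\geq j$ is exact for $j>0$, provided its homology there has finite
length. Apply it to $0\to X_4\to X_3\to X_2$. We obtain $\HH_n=0$ for $n\geq3$ in
these sectors, and then $H_n=0$ for $n\geq4$ by (\ref{gysdual}). The cokernel of
$X_3\to X_2$ has depth at least $7$. Its submodule $\HH_2$ therefore has no nonzero
element annihilated by all the $k_m$.

Clearly $\HH_0=\C$. Each mixed sector contributes $\Sigma\otimes\C=\Delta^+$ to
$\HH_1$; these are $\epsilon_L$ and $\epsilon_R$. In $\cF\otimes\cF$, filtering the
second factor by its homology gives an exact sequence
\begin{equation}
\C\to\Lambda^2\C^{10}\to H_1(\cF\otimes\cF)\to\C^{10}\to0 .
\end{equation}
Its first map vanishes by Lorentz invariance. Representatives are
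\begin{equation}
\xi_m=e_m\otimes e-e\otimes e_m,\qquad\ell_{mn}=e\otimes k_{[m}e_{n]} .
\end{equation}
The identity $\partial(e_{[m}\otimes e_{n]})=\ell_{mn}+k_{[m}e_{n]}\otimes e$ gives
$k_{[m}\xi_{n]}=-2\ell_{mn}$ in homology.

At ghost number two, the mixed sectors start in degree $\frac52$ and
$\cF\otimes\cF$ starts in degree $2$. The cycles of degree $2$ are the multiples of
the dilaton zero mode
\begin{equation}
\varphi=e\otimes\bar e-\bar e\otimes e-e^m\otimes e_m .
\end{equation}
In $M\otimes_SM$ we have
$\partial\varphi=(\beta\otimes1-1\otimes\beta)(e\otimes e)$. Thus the map
$\HH_0\to H_1$ in (\ref{gysdual}) is zero. It follows that $H_1=\HH_1$ and that
$u\varphi\neq0$.

\subsection{Dirac-Dirac sector}
Here $H_n={\rm Tor}^S_{n-2}(\Sigma,\Sigma)$, which vanishes for $n\geq4$.

At ghost numbers $n\geq3$, the complex computing $\HH_n$ coincides with the
two-periodic complex obtained by inverting $u$. Setting $u=1$, the latter is
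$S\otimes\Delta\otimes\Delta$ with differential $k_m(\Gamma^m_L+\Gamma^m_R)$, where
$\Delta=\Delta^+\oplus\Delta^-$. The $\Gamma_L^m$ and $\Gamma_R^m$ anticommute, and
generate Clifford algebras of opposite metrics. Their sums therefore generate an
exterior algebra. The module $\Delta\otimes\Delta$ is free of rank one over it,
being the irreducible module of the combined Clifford algebra.

So the periodic complex is the Koszul complex of the $k_m$. Its homology is one
Lorentz singlet, independent of $k$. The singlets of $\Delta\otimes\Delta$ lie in
$\Delta^\pm\otimes\Delta^\mp$, which has odd ghost number. This determines $\HH_n$
for $n\geq4$; the class in $\HH_5$ has degree $6$. By (\ref{gysdual}),
$u:\HH_5\to\HH_3$ is an isomorphism, so $\HH_3$ is one-dimensional and has degree $4$.

Finally, $\HH_2=\Sigma\otimes\Sigma$ starts in degree $3$ with
$\Delta^+\otimes\Delta^+={\bf 10}\oplus{\bf 120}\oplus{\bf 126}$. An element of this
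space annihilated by all the $k_m$ vanishes on the polarization of every
Ramond-Ramond plane wave. Plane waves with nonzero $F_1$, $F_3$ and $F_5$ exist, so
such an element is zero.

\subsection{Low degrees}
We have proved (a) and (b). The map $\HH_3\to\HH_1$ vanishes, because these spaces
lie in different sectors. Therefore (\ref{gysdual}) gives exact sequences
\begin{equation}
0\to\HH_1\to H_2\to\ker(u|_{\HH_2})\to0,\qquad\HH_2\to H_3\to\HH_3 .
\end{equation}
They imply (c), since $u\varphi\neq0$. An element as in (d) maps to zero in $\HH_2$.
It therefore comes from a vector $a^m\xi_m\in\HH_1$, and by (b) it is annihilated
by all the $k_m$ only if $a=0$. \hfill$\Box$

\paragraph{Comment.}
Written in components, $\HH^2_{\fl}$ is the space of linearized Type IIB solutions
in the Siegel gauge, modulo residual gauge transformations. It includes the
constant dilaton, and the Ramond-Ramond fields enter through their field
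strengths. The higher odd classes are the zero modes found in \cite{DC}.

\section{Cohomology of Type IIB symbols}\label{sec:symb}
\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] $H^g(\E)=0$ for $g\leq-4$.
\item[(b)] $H^{-2}(\E)_w=0$ for $w\leq3$, and $H^{-1}(\E)_w=0$ for $w<2$.
\item[(c)] $H^0(\E)_0$ is spanned by the identity, $H^0(\E)_{1/2}=0$, and
$H^0(\E)_1$ is spanned by the $k_m$.
\end{enumerate}
\end{lemma}

\paragraph{Action of $U$ on $H_1$.}
Let $s_i$ change the signs of $D_i$ and $\lambda_i$. It changes the sign of
$\epsilon_i$ and fixes the other generators of $H_1$. For each $i$, the operator
$\{D_i,D_i\}=2\Gamma k$ acts nontrivially on $\xi$. Hence $D_i$ maps $\xi$
nontrivially to $\epsilon_i$, and $\epsilon_i$ nontrivially to $\ell$. Lorentz
covariance fixes these maps up to scale. After rescaling the $\epsilon_i$,
\begin{equation}\label{killing}
Q_0\xi^m=\lambda_L\Gamma^m\epsilon_L+\lambda_R\Gamma^m\epsilon_R,\qquad
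Q_0\epsilon_i=c_i\,\Gamma^{mn}\lambda_i\,\ell_{mn},\qquad c_i\neq0 .
\end{equation}

\paragraph{Proof of (a) and (b).}
We use Lemmas \ref{lem:ss} and \ref{lem:flat}. Only $q\leq3$ occurs, which gives
(a). For $g=-2$ and $w\leq3$, the space $E^{0,2}_w$ consists of elements annihilated
by all the $D$'s, hence by all the $k_m$. It vanishes by Lemma \ref{lem:flat}(d).
The space $E^{1,3}_w$ vanishes by Lemma \ref{lem:flat}(c). For $g=-1$ and $w<2$,
$E^{0,1}_w$ vanishes by (\ref{killing}), while $E^{1,2}_w$ and $E^{2,3}_w$ vanish by
Lemma \ref{lem:flat}(c).

\paragraph{Proof of (c).}
For $w\leq1$, both $E^{2,2}_w$ and $E^{3,3}_w$ vanish by Lemma \ref{lem:flat}(c).
The space $E^{0,0}_w$ occurs only at $w=0$, where it gives the identity. It remains
to compute $E^{1,1}_w$, which is zero for $w=0$.

For $w=\frac12$, a cochain is $(\lambda_Lf^m+\lambda_Rg^m)\xi_m$. The part of its
differential linear in both pure spinors is
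\[
(\lambda_Lf^m)(\lambda_R\Gamma_m\epsilon_R)+(\lambda_Rg^m)(\lambda_L\Gamma_m\epsilon_L).
\]
It vanishes only if $f=g=0$.

For $w=1$, a cochain is $\sum_{i,j}\lambda_if^{ij}\epsilon_j$. The diagonal entries
of a cocycle satisfy $\lambda f^{ii}\Gamma^{mn}\lambda=0$ for all pure $\lambda$.
The one-form part of $f^{ii}$ solves this equation. The three-form and five-form
parts do not, since they give nonzero components of $\lambda\Gamma^{abcde}\lambda$.
As the three representations are inequivalent, $f^{ii}$ is a one-form.

The off-diagonal entries satisfy
\[
f\,\Gamma^{mn}=\Gamma^{mn}f'\qquad\mbox{for all }m\neq n,
\]
where $f=f^{LR}$, and $f'$ is a nonzero constant times the transpose of $f^{RL}$.
Thus $(\Gamma^{mn})^{-1}f\,\Gamma^{mn}$ does not depend on the pair $m,n$. So $f$
commutes with $\Gamma^{mn}(\Gamma^{ln})^{-1}=\pm\Gamma^{ml}$ for distinct $l,m,n$.
It is therefore an intertwiner $\Delta^+\to\Delta^-$, and $f=f'=0$.

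The cocycles are thus $\lambda_L\Gamma^m\epsilon_L$ and
$\lambda_R\Gamma^m\epsilon_R$, and their sum is exact by (\ref{killing}). Hence
$\dim H^0(\E)_1\leq10$. The $k_m$ give ten independent classes, because they act
independently on $H_1$. \hfill$\Box$

\section{Construction of the $b$-ghost in curved space}\label{sec:constr}
\subsection{Induction on the mass dimension}
Let $G$ be the group generated by ${\rm Spin}(10)$, the sign changes $s_L,s_R$, and
the exchange $\tau:L\leftrightarrow R$. We let $\tau$ act on $u$ by $u\mapsto-u$.
Acting on frames, $G$ preserves (B1)--(B3). It also preserves $\QQ_0$ and $q_L+q_R$.

Let $F_\delta$ be the space of polynomials of mass dimension $\delta$ in the
torsion, the curvature and their covariant derivatives. We identify two
polynomials if they agree as superfields on every background. Each $F_\delta$ is a
finite-dimensional $G$-module. We look for
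\begin{equation}\label{ansatz}
\QQ=\Op\Big(\QQ_0+q_L+q_R+\sum_{\delta=\frac12,1,\ldots}\rho_\delta\Big),\qquad
\rho_\delta\in\Big(F_\delta\otimes\prod_{n\geq1}u^n\E^{1-2n}_{2n-\delta}\Big)^G .
\end{equation}
The $u$-independent part of (\ref{ansatz}) is $Q$. For each $n$ only finitely many
$\delta$ contribute, so each $b_n$ is a differential operator.

Suppose that the terms of dimension less than $\delta$ have been chosen so that
$\QQ^2$ has order at most $-\delta$. By (\ref{comp}) and $Q^2=0$, its symbol of
order $-\delta$ is an element
\begin{equation}
\sigma_\delta\in\Big(F_\delta\otimes\prod_{n\geq1}u^n\E^{2-2n}_{2n-\delta}\Big)^G .
\end{equation}
The leading term of the identity $[\QQ,\QQ^2]=0$ is $[\QQ_0,\sigma_\delta]=0$.
Adding $\rho_\delta$ changes $\sigma_\delta$ by $[\QQ_0,\rho_\delta]$. So we must
show that $\sigma_\delta$ is exact.

We do this one power of $u$ at a time. The lowest remaining coefficient of
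$\sigma_\delta$ is a $Q_0$-cocycle, and it can be removed if its class in
\begin{equation}\label{obs}
\Big(F_\delta\otimes u^nH^{2-2n}(\E)_{2n-\delta}\Big)^G
\end{equation}
is zero.

\subsection{Dimension one half}
Terms of dimension $\frac12$ come from $q_L$, $q_R$, or from the terms with $\chi$
in (B1). The latter occur only in the anticommutator of two left or two right
spinor derivatives. Consequently the anticommutator of $\Op(\QQ_L+q_L)$ with
$\Op(\QQ_R+q_R)$ has order at most $-1$. The terms $\Op(\pm uk^2)$ in the two
squares cancel exactly. Therefore
\begin{equation}
\sigma_{1/2}=\sigma_L+\tau\sigma_L,
\end{equation}
where $\sigma_L$ is Lorentz-invariant, linear in $\chi_L$, and takes values in
$u\E_L[[u]]$.

The part of $[\QQ_0,\sigma_{1/2}]=0$ containing $\chi_L$ is $[\QQ_L,\sigma_L]=0$.
The operator $[\QQ_L,\cdot\,]$ squares to zero, since $k^2$ is central. We can thus
work inside $\E_L$. The obstruction vanishes for $n=1$ by Lemma \ref{lem:L}(c), and
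for $n\geq2$ by Lemma \ref{lem:L}(a). We get an invariant $\rho_L$ with
$[\QQ_L,\rho_L]=-\sigma_L$, and we put $\rho_{1/2}=\rho_L+\tau\rho_L$.

\subsection{Dimension one}
For $\delta\geq1$ and $n\geq2$, the space (\ref{obs}) is zero by Lemma
\ref{lem:E}(a),(b). From now on only $n=1$ matters.

For $\delta=1$, Lemma \ref{lem:E}(c) shows that the obstruction is $uK^ak_a$. Here
$K^a\in F_1$ is a vector which is even under $s_L$ and $s_R$, and odd under $\tau$.
The part of $F_1$ even under $s_L$ and $s_R$ is spanned by
\[
\chi_{\alpha i}\chi_{\beta i},\qquad T_{a,\beta i}{}^{\gamma i},\qquad
R_{\alpha i,\beta i}{}^{ab},\qquad\nabla_{\alpha i}\chi_{\beta i}.
\]
The first three are three-forms, by anticommutativity and by (B2). The last contains
one vector for each $i$, namely
$X_{ai}=\Gamma_a^{\alpha\beta}\nabla_{\alpha i}\chi_{\beta i}$. Hence $K_a$ is a
constant multiple of $X_{aL}-X_{aR}$.

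Now use the dilaton. By (B3), (B1) and $\chi_i\Gamma_a\chi_i=0$,
\begin{equation}
X_{ai}=\tfrac12\Gamma_a^{\alpha\beta}\{\nabla_{\alpha i},\nabla_{\beta i}\}\Phi
=16\nabla_a\Phi
\end{equation}
for both $i=L$ and $i=R$. So $K_a=0$.

\paragraph{Comment.}
This is the only use of (B3). The difference $X_{aL}-X_{aR}$ is the combination
which appears in Section 7.3 of \cite{M} as a compatibility condition for the
dilaton. Up to normalization it is the Killing vector of generalized supergravity
\cite{TW}. We have not computed the constant multiplying it, and make no claim about
backgrounds on which it is nonzero.

\subsection{Higher dimensions}
For $\delta=\frac32$ there is no obstruction, by Lemma \ref{lem:E}(c). For
$\delta>2$ the space $\E^0_{2-\delta}$ is zero.

Let $\delta=2$. Since $\E^{-1}_0=0$, Lemma \ref{lem:E}(c) shows that every cocycle in
$\E^0_0$ is a multiple of the identity. No symbols of lower order exist at this
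ghost number. So at this stage $\{Q,b\}$ is exactly multiplication by a scalar
superfield $f$. Apply this to the constant function $1\in C^0$. Both $Q$ and $b$
annihilate it, so $f=0$.

This completes the induction and proves Theorem \ref{thm:b}. \hfill$\Box$

\subsection{Independence of choices}
Let $b$ and $b'$ be two operators on Taylor series which anticommute with $Q$ and
have leading symbols of the form $b_L-b_R$. By Lemma \ref{lem:L}(b), these symbols
differ by an exact one. After subtracting a commutator with $Q$, the difference
$b-b'$ has order less than $2$. Its leading symbol is closed, so each Taylor
coefficient of this symbol is exact by Lemma \ref{lem:E}(b). Subtracting another
commutator lowers the order again. The process terminates, so $b-b'=[Q,y]$ for some
$y$, and $b=b'$ on cohomology.

\section{BRST cohomology}\label{sec:BRST}
\subsection{Comparison with flat space}
Fix a point $0$ of superspace, and let $C^n$ now consist of Taylor series. A vertex
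$V$ defines the functional
\[
\phi\mapsto(\Op(\phi)V)(0),\qquad\phi\in\J_n .
\]
Symmetrized covariant derivatives at a point are free data which determine the
Taylor series. This therefore identifies $C^n$ with the completion of the flat
polynomial complex. By (\ref{comp}), the operators $Q$ and $\QQ$ become $Q_0$ and
$\QQ_0$ plus terms which strictly raise the degree.

Choose a homogeneous contraction of the flat complex onto its cohomology. The
homological perturbation lemma \cite{Cr} applies, since its series converge in the
degree. It shows that $\HH^\bullet$ is the cohomology of
$\widehat\HH^\bullet_{\fl}$ with a differential $d'$ which raises the degree. The
map from $\widehat\HH^\bullet_{\fl}$ to $C[u]$ differs from the inclusion of flat
representatives by terms of higher degree. The same holds for $H^\bullet$ and
$\widehat H^\bullet_{\fl}$.

We also have the long exact sequence
\begin{equation}\label{gys}
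\ldots\to\HH^{n-2}\xrightarrow{u}\HH^n\xrightarrow{\pi}H^n
\xrightarrow{B}\HH^{n-1}\xrightarrow{u}\HH^{n+1}\to\ldots
\end{equation}
Here $\pi$ sets $u=0$, and $BV=u^{-1}\QQ V=bV+ub_2V+\ldots$. In particular $\pi B=b$.

\subsection{Ghost number four and higher}
By Lemma \ref{lem:flat}(a), $H^n=0$ for $n\geq4$, and $\HH^n=0$ for even $n\geq4$.
For odd $n\geq5$, the class in $\HH^n_{\fl}$ has zero neighbors on both sides. So
$\HH^n=\C$.

\subsection{Ghost numbers one and two}
Constants are closed, so $d'$ vanishes at ghost number zero. Hence $H^0=\HH^0=\C$,
and $H^1$ embeds in $H^1_{\fl}$, which has dimension $10+32+45=87$.

Since $H^4=H^5=0$, sequence (\ref{gys}) gives $\HH^3\cong\HH^5=\C$. On the other hand,
\[
\HH^3=\HH^3_{\fl}\big/d'\,\widehat\HH^2_{\fl},\qquad\dim\HH^3_{\fl}=1 .
\]
Therefore $d'$ vanishes on all of $\widehat\HH^2_{\fl}$. Its only possibly nonzero
component is $\HH^1_{\fl}\to\widehat\HH^2_{\fl}$, which gives (\ref{size}).

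Let $V_0$ be a homogeneous physical flat vertex, so that $bV_0=-Q_0f_0$ for some
$f_0$. Then $V_0+uf_0$ is a $\QQ_0$-cocycle. Since $d'$ annihilates its class, there
is a $\QQ$-cocycle whose leading term equals it up to a $\QQ_0$-exact expression. We
remove that expression by adding a $\QQ$-exact term. Setting $u=0$ gives a
$Q$-closed vertex with leading term $V_0$. This proves Theorem \ref{thm:T}.
\hfill$\Box$

\subsection{Ghost number three}
With $\HH^0=\HH^3=\C$ and $\HH^4=0$, sequence (\ref{gys}) becomes
\begin{align}
0\to\HH^1\xrightarrow{\pi}H^1\xrightarrow{B}\C\xrightarrow{u}\HH^2
&\xrightarrow{\pi}H^2\xrightarrow{B}\HH^1\nonumber\\
&\xrightarrow{u}\C\xrightarrow{\pi}H^3\xrightarrow{B}\HH^2\to0 .
\end{align}
The map $\HH^1\to H^1$ is injective and the map $H^3\to\HH^2$ is surjective. Hence
\[
\ker(b|_{H^2})=\ker(B|_{H^2})=\pi\HH^2=\pi BH^3=bH^3 .
\]
This is exactness of (\ref{main}) at $H^2$.

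Let $r_0$ be the rank of $B:H^1\to\C$, and $r_1$ the rank of $u:\HH^1\to\C$. The
cokernel of $b:H^2\to H^1$ has dimension $r_0+r_1$. The kernel of $b:H^3\to H^2$ is
an extension of $\ker(\pi|_{\HH^2})$ by $\ker(B|_{H^3})$. These have dimensions
$1-r_0$ and $1-r_1$. This proves (\ref{main}) with $r=r_0+r_1$.

Clearly $r=0$ if $H^1=0$. In flat space $H^1$ has no Lorentz singlet, so again
$r=0$. The two states in the kernel are then scalars of degree four, one in the
Maxwell-Maxwell sector and one in the Dirac-Dirac sector. The remaining case of
Theorem \ref{thm:H} is treated in the next section.

\section{Action of the supersymmetry in $AdS_5\times S^5$}\label{sec:ads}
Let $\mathfrak g$ be the complexification of $\mathfrak{psu}(2,2|4)$, and let
$\mathfrak h=\mathfrak{so}(5)\oplus\mathfrak{so}(5)$ be the stabilizer of a point.
By Theorem \ref{thm:b}, all maps in (\ref{gys}) commute with $\mathfrak g$.

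\subsection{The exact sequence}
The identification $H^1=\mathfrak g$ is known (see \cite{FM}); here is a short proof.
The components of the closed vertex $g(\lambda_L-\lambda_R)g^{-1}$, with $g$ the
coset representative, define an equivariant map $\mathfrak g\to H^1$. The components
along translations begin with
$\lambda_L\Gamma^m\theta_L-\lambda_R\Gamma^m\theta_R$, which is nontrivial in flat
space. The map is therefore nonzero, and it is injective because $\mathfrak g$ is
simple.

The associated graded space of $H^1$ embeds in $H^1_{\fl}$. The latter has $32$ odd
dimensions and no $\mathfrak h$-invariants. So $H^1/\mathfrak g$ is purely even and
has no $\mathfrak h$-invariants. The odd elements generate $\mathfrak g$ and act as
zero on a purely even module. Hence $H^1/\mathfrak g=0$.

The adjoint representation has no one-dimensional quotient, so $r_0=r_1=0$. This
completes the proof of Theorem \ref{thm:H} and gives an exact sequence of
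$\mathfrak g$-modules
\begin{equation}\label{ads}
0\to\C^2\to H^3\xrightarrow{\;b\;}H^2\xrightarrow{\;b\;}\mathfrak g\to0 .
\end{equation}

\subsection{The radius modulus}
Sections 3.2 and 3.3 of \cite{FM} also find one adjoint representation of
nonphysical states and a two-dimensional kernel. They state in addition that the
radius modulus ${\rm Str}(\lambda_L\lambda_R)\in H^2$ has no counterpart at ghost
number three.

Sequence (\ref{ads}) shows that it has one. This class is $\mathfrak g$-invariant, so
its image under $b$ is an invariant element of $\mathfrak g$, and is therefore zero.
By exactness,
\begin{equation}
{\rm Str}(\lambda_L\lambda_R)=bW\quad\mbox{in }H^2
\end{equation}
for some $W\in H^3$. The map to ghost number two used in \cite{FM} is defined on
products of a ghost number one vertex and a ghost number two vertex. Our argument
does not assume that such products span $H^3$.

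\subsection{Conclusion}
On every Type IIB background, the ghost number three cohomology is an extension of
the physical ghost number two cohomology by at most two states. In
$AdS_5\times S^5$ there are exactly two, both are supersymmetry singlets, and no
physical class is missed.

\end{document}
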